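\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,dsfont}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\one}{\mathds{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\tr}{\mathrm{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Facts on finite time scales and the universal form of quantum jumps}
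\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rigorous derivations of quantum jumps usually start from a non-demolition measurement and perturb it. We show that no such structure is needed. For an arbitrary repeated measurement on a $d$-level system, and on an arbitrary long time scale, the time averages of the measurement protocol are asymptotically piecewise constant, take at most $d$ values, and reveal a sharp observable of the system. We classify the limiting jump processes: they are exactly the Davies processes of dimension at most $d$. The limit theorem extends to systems of unbounded or infinite dimension with a bounded number of slow modes. The jumps are Markovian for qubits, and for all perturbations of a non-degenerate non-demolition measurement. A three-level system, by contrast, can jump in a way that no classical system with boundedly many slow modes can imitate.
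\end{abstract}

\section{Introduction: Purpose and scope of paper}\label{sec1}

Consider a quantum system that interacts with a long sequence of identical probes, each of which is measured afterwards. We address two questions about such an experiment. Which properties of the system does the protocol of outcomes reveal during a long but finite stretch of time? And by what law do these properties change?

Both questions were raised by Ballesteros, Fraas, Fr\"ohlich and Schubnel \cite{BFFS}, who call such a property a \emph{fact}. In a non-demolition measurement the facts are the values of a conserved observable, and they last forever \cite{MK,BB,BFFS}. Most facts do not last. For small perturbations of a non-demolition measurement, \cite[Theorem 4.2.2]{BFFS} shows that the state stays close to the eigenspaces of the formerly conserved observable, so that it can only jump between them. The law of the jumps in general models was left open.

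It is useful to keep the example of \cite{BFFS} in mind. Electrons are sent past a quantum dot and are scattered into one of two detectors, with probabilities that depend on the charge of the dot. The running frequency of clicks of one detector measures this charge. If tunneling into and out of the dot is slow, the frequency displays plateaus separated by sudden jumps. In this example an almost conserved quantity, a small parameter and a time scale are all supplied in advance.

Suppose instead that we are given an arbitrary instrument acting on a $d$-level system, an arbitrary large number $T$ of probes, and nothing else. One might expect that the frequencies can now drift or oscillate, as the state does under the Schr\"odinger equation. We prove that they cannot.
\begin{enumerate}[(A)]
\item On the time scale $T$, the time averages of the protocol are piecewise constant, up to small errors. They are all functions of a single process $Y$ with at most $d$ values, which can be read off from windows much shorter than $T$.
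\item The values of $Y$ are facts about the system. There is an observable $\cN$ such that the conditional state is concentrated in the eigenspace labeled by the current value of $Y$.
\item The process $Y$ is close in law to a \emph{Davies process}, i.e., to the jump process obtained by watching a classical variable of a finite-dimensional Lindblad evolution. Every such process occurs.
\item Jumps can be seen on fewer than $d^2$ time scales, which are explicit functions of the instrument. On all other scales the facts are frozen, as in a non-demolition measurement.
\end{enumerate}
The errors in (A)--(C) tend to zero as $T\to\infty$, \emph{uniformly over all instruments and all initial states}. The dimension enters only through the number of slow modes. Hence the results also apply to metastable systems in a thermodynamic limit, and to systems with infinitely many levels.

Claim (C) answers the question of \cite{BFFS} about transition rates for autonomous models. In general these rates are not constants. They are expectation values in the conditional state of quantum degrees of freedom that stay coherent between jumps. In the analogy with lattice gases drawn in \cite{BFFS}, $T$ is a macroscopic length, facts are phases, and jumps are domain walls. Claim (A) then says that macroscopic density profiles are step functions.

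Markovian jumps were derived by Bauer, Bernard and Tilloy \cite{BBT}. Limit theorems were proved in \cite{BCFFS} for Hamiltonian perturbations and in \cite{BBCCNP} for diffusive trajectories. In these works the leading part of the dynamics is a non-demolition measurement of a non-degenerate observable, and the form of the perturbation and the time scale are prescribed. For one fixed instrument, the sectors selected after infinite time are determined in \cite{BGP}. In the theory of metastability, Macieszczak, Gu\c{t}\u{a}, Lesanovsky and Garrahan \cite{MGLG} proposed that slow modes always form a hybrid classical-quantum system. Protocols of metastable systems have been studied under a classicality hypothesis in \cite{MRLG}, and in examples in \cite{BMJ}.

For the dynamics \emph{averaged} over outcomes, more is known. Kitaev \cite{Ki} factorizes almost idempotent channels through a $C^*$-algebra, and Li, Lin and Ragone \cite{LLR} construct effective channels when the number of slow modes is bounded; see also \cite{PGT}. Our first step, Proposition \ref{prop:red}, belongs to this circle of ideas. We prove the version that we need, which provides a generator on an arbitrary time scale. For classical Markov chains, hierarchies of time scales are constructed in \cite{BL,LX}, and resolvents are used to characterize metastability in \cite{LMS}. The use of pseudo-resolvents on ultraproducts of operator algebras goes back at least to Groh \cite{Gr}. The contribution of this paper is the theory of the \emph{protocol}, (A)--(D). To our knowledge it is new already for qubits.

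Section \ref{sec2} introduces the setting and states the main theorem. In Section \ref{sec3} we construct the facts, and in Section \ref{sec4} we determine their trajectories. Longer proofs of auxiliary and complementary results are collected in the appendix. Three limitations should be mentioned. We obtain no explicit speed of convergence. We do not describe fluctuations around time averages. Finally, the classification (C) concerns probes that are identical, or controlled by a finite memory.

\section{Indirect retrieval of information on a finite time scale}\label{sec2}

\subsection{Protocols, statistics and slow modes}

The observables of the system form a von Neumann algebra $\cM$, for instance $\cM=B(\mathcal H)$. An \emph{instrument} is a finite family $(\Phi_\xi)_{\xi\in\sigma}$ of completely positive maps on $\cM$ whose sum $\Phi$ is unital. We work in the Heisenberg picture and write ucp for ``unital and completely positive''. This setting includes inefficient detectors, classical hidden Markov models ($\cM$ commutative), and feedback through a finite memory (which is made part of $\cM$). Nothing below depends on the size of $\sigma$.

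In a state $\omega$, the law of the protocol and the conditional state after $k$ outcomes are
\begin{equation}
\mu_\omega(\xi_1,\dots,\xi_k)=\omega(\Phi_{\xi_1}\cdots\Phi_{\xi_k}\one),\qquad
\omega^{(k)}(X)=\frac{\omega(\Phi_{\xi_1}\cdots\Phi_{\xi_k}X)}{\mu_\omega(\xi_1,\dots,\xi_k)}.
\end{equation}
Given the first $k$ outcomes, the remaining ones have the law $\mu_{\omega^{(k)}}$. For a function $f$ on $\sigma^\ell$ we set
\[
\Phi[f]:=\sum_{\xi_1,\dots,\xi_\ell}f(\xi_1,\dots,\xi_\ell)\,\Phi_{\xi_1}\cdots\Phi_{\xi_\ell},
\qquad\text{so that}\qquad \E_\omega[f\,\omega^{(\ell)}(X)]=\omega(\Phi[f]X).
\]
A product of functions of consecutive groups of outcomes corresponds to the composition of their maps, and $\Phi[1]=\Phi^\ell$. A \emph{statistic} of length $\ell$ is a function $f:\sigma^\ell\to[0,1]$. For a statistic, $\Phi[f]$ is a completely positive contraction. We write $f_j:=f(\xi_{j+1},\dots,\xi_{j+\ell})$.

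A \emph{test} of length $\tau$ is a map $e:\sigma^\tau\to\{1,\dots,N\}$. Let $G=(G_1,\dots,G_N)$ be positive operators with sum $\one$. The \emph{error} of $e$ with respect to $G$ is
\begin{equation}\label{eq:err}
\err(e;G):=\Big\|\sum_\nu\Phi[1_{e=\nu}](\one-G_\nu)\Big\|=\sup_\omega\E_\omega\big[1-\omega^{(\tau)}(G_e)\big].
\end{equation}
This is the worst-case probability that a direct measurement of $G$, made right after the test, contradicts its result.

Slow modes are counted by the min-max rates
\begin{equation}
\gamma_k(\Phi):=\inf_{\dim V=k}\ \sup_{X\in V,\ \|X\|=1}\|\Phi X-X\|,
\end{equation}
where $V$ runs over linear subspaces of $\cM$. We have $0=\gamma_1\le\gamma_2\le\cdots$, with $\gamma_k=\infty$ for $k>\dim\cM$. We consider a sequence of instruments $(\Phi_{n,\xi})_{\xi\in\sigma_n}$ on algebras $\cM_n$, and a sequence of time scales $T_n$. No relation between different values of $n$ is required. Our only hypothesis is the following.

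\begin{assumption}\label{ass}
$T_n\to\infty$, and $T_n\,\gamma_{m+1}(\Phi_n)\to\infty$ for some fixed integer $m$.
\end{assumption}

\begin{example}
(i) For $d$-level systems the second condition is empty: take $m=d^2$.

(ii) Suppose that $\|\Phi^\tau-F\|\le 1/2$ for an operator $F$ of rank at most $m$. Every subspace of dimension $m+1$ contains a unit vector $X\in\ker F$, and $1/2\le\|\Phi^\tau X-X\|\le\tau\|\Phi X-X\|$. Hence $\gamma_{m+1}\ge1/(2\tau)$. The assumption thus holds, in any dimension, if the system relaxes to $m$ slow modes in a time $\tau_n=o(T_n)$.

(iii) Some hypothesis is needed. A classical pointer that steps through the positions $x=1,\dots,T$, and causes a click with probability $x/T$, produces a continuously drifting frequency.
\end{example}

We call a sequence of statistics $(f_n)$ \emph{mesoscopic} if their lengths satisfy $\ell_n=o(T_n)$. Time averages of mesoscopic statistics replace the observables at infinity of \cite{BFFS}. They include the frequencies of all words, and the output of any estimator that uses $o(T_n)$ consecutive outcomes.

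\subsection{Davies processes}

Let $\cA$ be a finite-dimensional $C^*$-algebra, $(e^{tL})_{t\ge0}$ a ucp semigroup on $\cA$, and $\alpha$ a state. Let $Z_1,\dots,Z_N$ be non-zero central projections with sum $\one$. We use the same symbol for a central element and for the operator of multiplication by it. The \emph{Davies process} with these data is the right-continuous jump process $Y$ on $\{1,\dots,N\}$ with
\begin{equation}\label{eq:fdd}
\mathbb P\big(Y(t_1)=\nu_1,\dots,Y(t_p)=\nu_p\big)
=\alpha\big(e^{t_1L}Z_{\nu_1}e^{(t_2-t_1)L}Z_{\nu_2}\cdots e^{(t_p-t_{p-1})L}Z_{\nu_p}\one\big)
\end{equation}
for $0\le t_1<\dots<t_p$. If $\cA=\bigoplus_iM_{d_i}(\C)$, we call $\sum_id_i$ its \emph{dimension}.

We recall the construction, which is due to Davies \cite{Da}. For $\nu\ne\nu'$ the map $L_{\nu\nu'}:=Z_\nu LZ_{\nu'}=\lim_{t\downarrow 0}t^{-1}Z_\nu e^{tL}Z_{\nu'}$ is completely positive. With $L_0:=\sum_\nu Z_\nu LZ_\nu$, so is $e^{tL_0}=\lim_k(\sum_\nu Z_\nu e^{tL/k}Z_\nu)^k$. A path on $[0,t]$ with successive values $\nu_0,\dots,\nu_p$ and jump times $t_1<\dots<t_p$ therefore defines a positive functional
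\[
\beta_t(a):=\alpha\big(e^{t_1L_0}L_{\nu_0\nu_1}e^{(t_2-t_1)L_0}\cdots L_{\nu_{p-1}\nu_p}e^{(t-t_p)L_0}Z_{\nu_p}a\big).
\]
The path is given the weight $\beta_t(\one)\,dt_1\cdots dt_p$. The Dyson expansion of $e^{tL}$ around $e^{tL_0}$ shows that these weights are consistent probability laws satisfying \eqref{eq:fdd}. Given the past, the rate of a jump to $\nu\neq Y(t)$ is
\begin{equation}\label{eq:rate}
\alpha_t(LZ_\nu),\qquad\text{where }\alpha_t:=\beta_t/\beta_t(\one).
\end{equation}
If $\cA$ is commutative, $Y$ is a function of the Markov chain generated by $L$. If in addition the $Z_\nu$ are minimal, $Y$ is that chain.

\subsection{The main result}

Given a test $\hat\cN_n$ of length $r_n$, we apply it to consecutive windows and rescale time:
\begin{equation}\label{eq:Yn}
Y_n(t):=\hat\cN_n(\xi_{br_n+1},\dots,\xi_{(b+1)r_n})\qquad\text{for } br_n\le tT_n<(b+1)r_n,\quad b=0,1,2,\dots
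\end{equation}

\begin{theorem}[Universality of quantum jumps]\label{thm:main}
Under Assumption \ref{ass}, every subsequence has a further subsequence along which one can find
\begin{itemize}
\item data $(\cA,L,Z_1,\dots,Z_N)$ as above, with $\dim\cA\le m$, and ucp maps $J_n:\cA\to\cM_n$,
\item observables $\cN_n=\sum_{\nu=1}^N\nu\,\Pi_{n,\nu}\in\cM_n$, with orthogonal projections $\Pi_{n,\nu}$ of sum $\one$,
\item tests $\hat\cN_n$ of length $r_n=o(T_n)$,
\end{itemize}
such that the following holds for all initial states $\omega_n$ for which $\alpha=\lim\omega_n\circ J_n$ exists.
\begin{enumerate}[(i)]
\item The processes $Y_n$ converge in law, in the Skorokhod topology, to the Davies process $Y$ with data $(\cA,L,Z,\alpha)$.
\item $\err(\hat\cN_n;\Pi_n)\to0$.
\item For every mesoscopic sequence $(f_n)$ there are functions $\varphi_n:\{1,\dots,N\}\to[0,1]$, independent of the initial states, such that for all $t>0$
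\begin{equation}\label{eq:avg}
\sup_{s\le t}\Big|\frac1{T_n}\sum_{0\le j<sT_n}f_{n,j}-\int_0^s\varphi_n(Y_n(v))\,dv\Big|\longrightarrow0\qquad\text{in probability.}
\end{equation}
\end{enumerate}
\end{theorem}

The limit $\alpha$ always exists along a subsequence, since $\cA$ is finite-dimensional. Parts (i) and (iii) are claims (A) and (C), apart from the converse in Theorem \ref{thm:class}. Part (ii) is claim (B). Indeed, \eqref{eq:err} is uniform in the state, so it applies at the end of every window, however late. For a density matrix $\rho$ and a projection $\Pi$ one has $\|\rho-\Pi\rho\Pi\|_1\le2(1-\mathrm{Tr}\,\rho\Pi)^{1/2}$. Thus (ii) extends \cite[Theorem 4.2.2]{BFFS} to all autonomous models satisfying Assumption \ref{ass}.

The theorem has a formulation without sequences.

\begin{corollary}\label{cor:unif}
For all $m$ and $\varepsilon>0$ there is a number $\Lambda$ with the following property. Let an instrument, a state and a time $T$ be given, with $T\ge\Lambda$ and $T\gamma_{m+1}(\Phi)\ge\Lambda$. Then there are an observable, a test of length at most $\varepsilon T$, and a Davies process with $\dim\cA\le m$, such that:
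\begin{enumerate}[(i)]
\item the process \eqref{eq:Yn} is within L\'evy--Prokhorov distance $\varepsilon$ of the Davies process;
\item the error of the test is at most $\varepsilon$;
\item for every statistic of length at most $T/\Lambda$ there is a function $\varphi$ such that the supremum in \eqref{eq:avg}, with $t=1$, exceeds $\varepsilon$ with probability at most $\varepsilon$.
\end{enumerate}
For $d$-level systems the only condition is $T\ge\Lambda(d^2,\varepsilon)$.
\end{corollary}

\begin{proof}
Otherwise there is a counterexample for each $\Lambda=n$. These counterexamples satisfy Assumption \ref{ass}, and any choice of statistics of length at most $T_n/n$ is mesoscopic. This contradicts Theorem \ref{thm:main}.
\end{proof}

\section{Emergence of facts}\label{sec3}

From now on Assumption \ref{ass} is in force, and we pass to subsequences without changing notation. Within proofs we often drop the index $n$. For operators, $o(1)$ refers to the norm.

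\subsection{The algebra of slow observables}

For $z>0$ we set
\begin{equation}\label{eq:R}
D_n:=T_n(\Phi_n-\id),\qquad
R_n(z):=z(z-D_n)^{-1}=\frac{z}{z+T_n}\sum_{k\ge0}\Big(\frac{T_n}{z+T_n}\Big)^k\Phi_n^k .
\end{equation}
The map $R_n(z)$ is ucp, and $D_nR_n(z)=z(R_n(z)-\id)$ has norm at most $2z$. Since $R_n(z)$ is a time average, it removes rapidly oscillating modes as well as rapidly decaying ones. This is why no aperiodicity or mixing hypothesis is needed.

A \emph{reduction} consists of a finite-dimensional $C^*$-algebra $\cA$, the generator $L$ of a ucp semigroup on $\cA$, and ucp maps $J_n:\cA\to\cM_n$ and $K_n:\cM_n\to\cA$, such that
\begin{align}
&K_nJ_n=\id+o(1),\label{R1}\\
&D_nJ_n=J_nL+o(1),\label{R2}\\
&R_n(z)=J_n\,z(z-L)^{-1}K_n+o(1)\qquad\text{for } z=1,2,3,\dots\label{R3}
\end{align}

\begin{proposition}\label{prop:red}
Every subsequence has a further subsequence that admits a reduction with $\dim\cA\le m$.
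\end{proposition}

The proof is given in Section \ref{app:red}. The rest of the proof of Theorem \ref{thm:main} applies to any reduction, and we now fix one. The letter $C$ denotes constants that depend only on $\cA$ and $L$.

\begin{lemma}\label{lem:dyn}
(a) For large $n$ and all $k$, $\|\Phi_n^kJ_n-J_n\|\le Ck/T_n$. For every $t$, we have $\Phi_n^kJ_n=J_ne^{kL/T_n}+o(1)$, uniformly in $k\le tT_n$.

(b) If $k_n/T_n\to t>0$, then
\[
\frac1{k_n}\sum_{j<k_n}\Phi_n^j=J_nA_tK_n+o(1),\qquad\text{where } A_t:=\frac1t\int_0^te^{sL}\,ds .
\]
\end{lemma}

\begin{proof}
By \eqref{R2}, $\|\Phi J-J\|\le C/T$ and $\Phi J-Je^{L/T}=o(1/T)$. Telescoping gives (a).

Let $S$ be the average in (b). By (a), $SJ=JA_t+o(1)$. Moreover,
\[
S(\id-R(z))=-\frac1zSDR(z)=\frac{T}{kz}(\id-\Phi^{k})R(z).
\]
With \eqref{R3} we obtain $\limsup\|S-JA_tK\|\le 2/(tz)+\|z(z-L)^{-1}-\id\|$. Now let $z\to\infty$.
\end{proof}

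\subsection{A law of large numbers}

Let $(P_i)_{i\in I}$ be the minimal central projections of $\cA$. Let $\tr_i$ be the tracial state of $\cA$ with $\tr_i(P_i)=1$. We denote the expectation of a statistic in the state $\tr_i\circ K_n$ by
\[
\langle f\rangle_{n,i}:=\tr_i\big(K_n\Phi_n[f]\one\big).
\]
A mesoscopic stretch of the protocol does not disturb the slow observables. It can therefore only carry information about their center. The next lemma makes this precise. It is an asymptotic form of the familiar principle ``no information without disturbance'' \cite{We}.

\begin{lemma}\label{lem:central}
Let $(f_n)$ be mesoscopic, and set $\psi_n:=\sum_i\langle f_n\rangle_{n,i}P_i$. Then $K_n\Phi_n[f_n]J_n=\psi_n+o(1)$.
\end{lemma}

\begin{proof}
The maps $K\Phi[f]J$ and $K\Phi[1-f]J$ are positive. Their sum $K\Phi^\ell J$ tends to $\id$, by \eqref{R1} and Lemma \ref{lem:dyn}(a). Let $\Theta$ be the limit of $K\Phi[f]J$ along a subsequence. Then $0\le\Theta(p)\le p$ for every projection $p\in\cA$. Hence $\Theta(p)$ is supported in $p$, and $\Theta(\one-p)$ is supported in $\one-p$. It follows that
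\[
p\,\Theta(\one)=\Theta(p)=\Theta(\one)\,p .
\]
Projections span $\cA$, so $\Theta(\one)$ is central and $\Theta$ is multiplication by $\Theta(\one)$. Along the same subsequence $\langle f_n\rangle_{n,i}\to\tr_i(\Theta(\one))$, and thus $\psi_n\to\Theta(\one)$.
\end{proof}

\begin{proposition}\label{prop:lln}
Let $(f_n)$ be mesoscopic, $0<u\le1$ and $U_n:=\lfloor uT_n\rfloor$. Regard $h_n:=U_n^{-1}\sum_{j<U_n}f_{n,j}$ as a statistic of length $U_n+\ell_n$. Then
\begin{equation}\label{eq:lln}
\limsup_{n\to\infty}\Big\|\sum_{i\in I}\Phi_n\big[(h_n-\langle f_n\rangle_{n,i})^2\big]J_nP_i\Big\|\le Cu .
\end{equation}
\end{proposition}

\begin{proof}
Fix an integer $k$. Put $V:=\lfloor U/k\rfloor-\ell$, and regard $g:=V^{-1}\sum_{j<V}f_j$ as a statistic of length $V+\ell$. For $a=0,\dots,k-1$, let $g^a$ be the shift of $g$ by $a(V+\ell)$. The $g^a$ depend on disjoint groups of outcomes. We regard them as statistics of length $U+\ell$. Their mean $h':=k^{-1}\sum_ag^a$ averages $kV$ of the $U$ terms of $h$, so that $|h-h'|\le1-kV/U\to0$.

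Write $X\approx X'$ if $\limsup\|X-X'\|\le Cu$, with $C$ independent of $k$. By Lemma \ref{lem:dyn}, $\Phi^jJ\approx J$ uniformly in $j\le U+\ell$, and $V^{-1}\sum_{j<V}\Phi^j\approx JK$. With Lemma \ref{lem:central} we get
\[
\Phi[g]J=\frac1V\sum_{j<V}\Phi^j\,\Phi[f]\,\Phi^{V-j}J\approx JK\Phi[f]J\approx J\psi .
\]
For $a\ne b$, the map $\Phi[g^ag^b]$ has the form $\Phi^{j_1}\Phi[g]\Phi^{j_2}\Phi[g]\Phi^{j_3}$ with $j_1,j_2,j_3\le U+\ell$. Moving $J$ through it from right to left gives $\Phi[g^ag^b]J\approx J\psi^2$. In the same way $\Phi[g^a]J\approx J\psi$. The terms with $a=b$ have total weight $1/k$ in $(h')^2$. Therefore
\[
\Phi[h]J\approx J\psi,\qquad\limsup\|\Phi[h^2]J-J\psi^2\|\le Cu+2/k .
\]
Let $k\to\infty$ and expand the squares in \eqref{eq:lln}. The main terms add up to $\sum_iJ\big((\psi-\langle f\rangle_i)^2P_i\big)=0$.
\end{proof}

\subsection{Hypothesis testing and facts}

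Different summands of $\cA$ may produce indistinguishable protocols. The next proposition shows that, in time $o(T_n)$, two summands are either indistinguishable or perfectly distinguishable. The resulting classes are the \emph{facts on the time scale $T_n$}.

\begin{proposition}\label{prop:facts}
Along a subsequence, there is a partition of $I$ into classes $\nu=1,\dots,N$ such that, with $Z_\nu:=\sum_{i\in\nu}P_i$:
\begin{enumerate}[(a)]
\item if $i$ and $j$ lie in the same class, then $\langle f_n\rangle_{n,i}-\langle f_n\rangle_{n,j}\to0$ for every mesoscopic sequence;
\item there are tests $e_n$ of length $\tau_n=o(T_n)$ with $\err(e_n;J_nZ)\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Delta_n^{ij}(k)$ be the maximum of $|\langle f\rangle_{n,i}-\langle f\rangle_{n,j}|$ over all statistics of length $\lfloor T_n/k\rfloor$. It is non-increasing in $k$. Choose a subsequence along which it converges for all $i,j,k$, and set $\Delta^{ij}:=\lim_k\lim_n\Delta_n^{ij}(k)$. This is a pseudo-metric on $I$. We put $i$ and $j$ in the same class if $\Delta^{ij}=0$. Then (a) holds. If there is only one class, (b) is trivial.

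Otherwise let $k_n\to\infty$ so slowly that $\Delta_n^{ij}(k_n)\to\Delta^{ij}$ for all $i,j$. For each pair choose a statistic attaining $\Delta_n^{ij}(k_n)$. Together these form a vector of mesoscopic statistics. Let $c_{n,i}$ be its expectation in the state $\tr_i\circ K_n$. There is a $\Delta>0$ such that, for large $n$, $|c_{n,i}-c_{n,j}|\ge2\Delta$ whenever $i$ and $j$ lie in different classes.

Fix $u$, and let $h$ be the corresponding vector of averages from Proposition \ref{prop:lln}. Let $e$ be the class of an index $i$ that minimizes $|h-c_i|$. If $j$ is not in the class $e$, then $|h-c_j|\ge\Delta$. Hence
\[
\sum_\nu\Phi[1_{e=\nu}](\one-JZ_\nu)=\sum_j\Phi[1_{j\notin e}]JP_j\le\Delta^{-2}\sum_j\Phi\big[|h-c_j|^2\big]JP_j .
\]
By \eqref{eq:lln}, the upper limit of the norm of the right side is at most $Cu/\Delta^2$. The test has length $(u+o(1))T$. Letting $u=u_n\to0$ slowly enough gives (b).
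\end{proof}

Any test with small error acts on slow observables like a projective measurement of the facts.

\begin{lemma}\label{lem:proj}
Let $e_n$ be tests of length $\tau_n=o(T_n)$ with $\err(e_n;J_nZ)\to0$. Then
\[
\Phi_n[1_{e_n=\nu}]J_n=J_nZ_\nu+o(1)\qquad\text{as maps from $\cA$ to $\cM_n$.}
\]
\end{lemma}

\begin{proof}
Let $0\le a\le\one$. The operators $\Phi[1_{e=\nu}]J((\one-Z_\nu)a)$ and $\Phi[1_{e\ne\nu}]J(Z_\nu a)$ are positive, and both are dominated by the operator in \eqref{eq:err}. Hence $\Phi[1_{e=\nu}]Ja=\Phi^\tau J(Z_\nu a)+o(1)=J(Z_\nu a)+o(1)$.
\end{proof}

In particular, $\langle1_{e_n=\nu}\rangle_{n,i}$ tends to $1$ if $i\in\nu$ and to $0$ otherwise. So the converse of Proposition \ref{prop:facts}(a) also holds.

\section{Trajectories of quantum jumps}\label{sec4}

\subsection{Absence of spurious jumps}

A test with small error is usually right. To obtain convergence of paths we need more: among a diverging number of windows, none may signal a spurious jump. A logarithmic number of repetitions achieves this.

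Let $e_n$ be any tests as in Proposition \ref{prop:facts}(b), with errors $\eta_n$. Choose positive integers $q_n$ such that
\begin{equation}\label{eq:q}
r_n:=q_n\tau_n=o(T_n),\qquad (T_n/\tau_n)\,\eta_n^{q_n/8}\to0 .
\end{equation}
The choice $q_n=\lceil\log(T_n/\tau_n)\rceil$ always works. Let $\hat\cN_n$ be the most frequent result of $q_n$ consecutive applications of $e_n$, with ties broken by a fixed rule. Define $Y_n$ by \eqref{eq:Yn}.

\begin{proposition}\label{prop:track}
(a) $\err(\hat\cN_n;J_nZ)\to0$.

(b) For every $t$ there is a constant $C_t$ such that, for all $\delta\in(0,1/4]$ and all initial states,
\[
\limsup_{n\to\infty}\ \mu_{\omega_n}\big(\text{in $[0,t]$, $Y_n$ jumps before time $\delta$ or has two jumps less than $\delta$ apart}\big)\le C_t\delta .
\]
\end{proposition}

\begin{proof}
We call $\tau$ consecutive outcomes a \emph{step}, so that a window consists of $q$ steps. Let $\cF_k$ be generated by the first $k$ steps, and let $y_k$ be the result of the test $e$ in step $k$. Set $x_k(\nu):=\omega^{(k\tau)}(JZ_\nu)$. This is a probability vector. By \eqref{eq:err} and Lemma \ref{lem:dyn}(a),
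\begin{equation}\label{eq:mart}
\E[1-x_k(y_k)\mid\cF_{k-1}]\le\eta,\qquad
\big|\E[x_k(\nu)\mid\cF_{k-1}]-x_{k-1}(\nu)\big|\le C\tau/T .
\end{equation}
Fix $\theta\in(0,1/4]$. All estimates below are uniform in the initial state.

\emph{Most steps are good.} Call step $k$ \emph{good} if $x_k(y_k)\ge1-\theta$. Given $\cF_{k-1}$, it is bad with probability at most $\eta/\theta$. Call a window good if fewer than $q/4$ of its steps are bad. For large $n$, a given window is bad with probability at most
\[
2^q(\eta/\theta)^{q/4}=(16\eta/\theta)^{q/4}\le\eta^{q/8}.
\]
By \eqref{eq:q}, with probability $1-o(1)$ all windows within the first $(t+1)T$ outcomes are good.

\emph{The conditional state rarely changes its fact.} Let $s_1$ be the first $k\ge1$ with $x_k(\nu)\ge1-\theta$ for some $\nu$, and call this value $\nu_1$. Let $s_{a+1}$ be the first $k>s_a$ with $x_k(\nu)\ge1-\theta$ for some $\nu\ne\nu_a$, and call this value $\nu_{a+1}$. These stopping times may be infinite. Every good step $k$ satisfies $k\ge s_1$, and
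\begin{equation}\label{eq:good}
y_k=\nu_a\qquad\text{if $k$ is good and } s_a\le k<s_{a+1}.
\end{equation}
The non-negative process $1-x_k(\nu_a)$ is at most $\theta$ at time $s_a$, and at least $3/4$ at time $s_{a+1}$. By \eqref{eq:mart} and optional stopping, on $\{s_a<\infty\}$,
\begin{equation}\label{eq:stop}
\mu_\omega\big(s_{a+1}-s_a\le vT/\tau\ \big|\ \cF_{s_a}\big)\le\tfrac43(\theta+Cv)\qquad\text{for all } v>0 .
\end{equation}
Take $v_0:=1/(8C)$. Then each gap $s_{a+1}-s_a$ exceeds $v_0T/\tau$ with conditional probability at least $1/2$. At most $(t+1)/v_0+1$ such long gaps can begin by the time $k_*:=(t+1)T/\tau$. Therefore
\begin{equation}\label{eq:count}
\E\,\#\{a:s_a\le k_*\}\le2(t+1)/v_0+2 ,
\end{equation}
a bound independent of $\theta$ and $n$.

\emph{Proof of (b).} Take $\theta=\delta$ and $v=2\delta$. By \eqref{eq:stop} and \eqref{eq:count}, outside an event of probability $C_t\delta+o(1)$, all windows up to step $k_*$ are good and all gaps beginning by the time $k_*$ exceed $2\delta T/\tau$. We work outside this event, with $n$ so large that $r/T<\delta/2$.

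Each window then contains at most one of the times $s_a$. The first window contains $s_1$, and by \eqref{eq:good} its result is $\nu_1$. A window lying strictly between $s_a$ and $s_{a+1}$ has the result $\nu_a$. In the window containing $s_{a+1}$, more than $3q/4$ steps give $\nu_a$ or $\nu_{a+1}$. One of these two values thus occurs more than $3q/8$ times, while any third value occurs fewer than $q/4$ times. The result of this window is therefore $\nu_a$ or $\nu_{a+1}$. Consequently $Y_n$ has exactly one jump within distance $r/T$ of each time $s_a\tau/T$, $a\ge2$, and no other jumps. This proves (b).

\emph{Proof of (a).} By \eqref{eq:stop} with $v=r/T$, outside an event of probability $\frac43\theta+o(1)$ the first window is good, its last step is good, and $s_2>q$. In that case $\hat\cN=\nu_1=y_q$, and so $1-x_q(\hat\cN)\le\theta$. Hence $\limsup\err(\hat\cN;JZ)\le\frac73\theta$. As $\theta$ is arbitrary, (a) follows.
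\end{proof}

\noindent\textit{Remark.} The proof uses only \eqref{eq:mart}. Suppose that the instrument depends on time and on all previous outcomes, but stays within $O(1/T_n)$ of $(\Phi_{n,\xi})$, in the sum over $\xi$ of the norms. Then \eqref{eq:mart} persists, with a larger $C$ and with $\eta_n$ increased by $O(\tau_n/T_n)$. So Proposition \ref{prop:track} also covers the history-dependent perturbations of \cite[Section 4]{BFFS}. We do not classify their limit laws.

\subsection{Proof of Theorem \ref{thm:main}}

We take the reduction of Proposition \ref{prop:red}, the facts of Proposition \ref{prop:facts}, and the tests $\hat\cN_n$ just constructed. By Proposition \ref{prop:track}(a), Lemma \ref{lem:proj} applies to these tests.

\medskip\noindent\emph{Part (i).} The state space is finite, so Proposition \ref{prop:track}(b) implies that the laws of $Y_n$ are tight in the Skorokhod space \cite[Chapter 3, Corollary 7.4]{EK}. Let $0=t_0\le t_1<\dots<t_p$. For large $n$ the times $t_1,\dots,t_p$ fall into different windows, and
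\[
\mu_\omega\big(Y_n(t_1)=\nu_1,\dots,Y_n(t_p)=\nu_p\big)
=\omega\big(\Phi^{k_1}\Phi[1_{\hat\cN=\nu_1}]\cdots\Phi^{k_p}\Phi[1_{\hat\cN=\nu_p}]J\one\big),
\]
with $k_j/T\to t_j-t_{j-1}$. Move $J$ from right to left, using Lemmas \ref{lem:proj} and \ref{lem:dyn}(a) in turn. Since $\omega_n\circ J_n\to\alpha$, the probability converges to \eqref{eq:fdd}. Together with tightness, this proves (i).

\medskip\noindent\emph{Part (ii).} Let $a:=\sum_\nu\nu Z_\nu$ and $X:=Ja$. The spectrum of $X$ lies in $[1,N]$. Let $\Pi_\nu$ be the spectral projection of $X$ for the interval $[\nu-\frac12,\nu+\frac12)$. By Kadison's inequality,
\[
\one-\Pi_\nu\le4(X-\nu)^2\le4J\big((a-\nu)^2\big)\le4N^2(\one-JZ_\nu).
\]
Hence $\err(\hat\cN;\Pi)\le4N^2\,\err(\hat\cN;JZ)\to0$.

\medskip\noindent\emph{Part (iii).} For each class $\nu$ fix an index $i\in\nu$, and set $\varphi_n(\nu):=\langle f_n\rangle_{n,i}$. Fix $u\in(0,1]$, and let $U$ and $h$ be as in Proposition \ref{prop:lln}. Let $h^a$ be the shift of $h$ by $aU$. Let $B^a$ be the result of the first window that begins after outcome number $(a+1)U+\ell$. For some $j\le r$,
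\[
\E\big(h^a-\varphi(B^a)\big)^2
=\omega\Big(\Phi^{aU}\sum_\nu\Phi\big[(h-\varphi(\nu))^2\big]\,\Phi^j\,\Phi[1_{\hat\cN=\nu}]\one\Big).
\]
Here $\Phi^j\Phi[1_{\hat\cN=\nu}]\one=JZ_\nu+o(1)$. By Propositions \ref{prop:lln} and \ref{prop:facts}(a), the expectation is at most $Cu+o(1)$, uniformly in $a$.

The indices $aU\le j<(a+1)U$ contribute $(U/T)h^a$ to the normalized sum in \eqref{eq:avg}. If $Y_n$ is constant on $[aU/T,(a+2)U/T]$, then for large $n$ the corresponding part of the integral equals $(U/T)\varphi(B^a)$. Each jump of $Y_n$ violates this condition for at most three values of $a$. The supremum in \eqref{eq:avg} is therefore at most
\[
u\sum_{a:\,(a+1)U\le tT}|h^a-\varphi(B^a)|\;+\;3u\,\#\{\text{jumps of $Y_n$ in }[0,t+1]\}\;+\;2u .
\]
The first term has expectation at most $t\sqrt{Cu}+o(1)$. The number of jumps is tight, by Proposition \ref{prop:track}(b). Letting $n\to\infty$ and then $u\to0$ proves (iii). \qed

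\subsection{Time scales and transition rates}

The transition rates are given by \eqref{eq:rate}, and by \eqref{R1}--\eqref{R3} the generator is
\[
L=\lim_n T_nK_n(\Phi_n-\id)J_n,\qquad\text{or equivalently}\qquad(\id-L)^{-1}=\lim_nK_nR_n(1)J_n .
\]
We now determine when $L\neq0$; this is claim (D). The proofs of the remaining results are given in Section \ref{app:4}.

\begin{theorem}[Time scales]\label{thm:scales}
For any reduction, let $m_0:=\dim\ker L$ and $m_1:=\dim\cA$. Then $T_n\gamma_k(\Phi_n)$
\begin{itemize}
\item tends to $0$ for $k\le m_0$,
\item stays between two positive constants, for large $n$, for $m_0<k\le m_1$,
\item tends to $\infty$ for $k>m_1$.
\end{itemize}
\end{theorem}

Thus Assumption \ref{ass} is also necessary for a reduction to exist. Moreover, $Y$ is constant in time unless $T_n$ is comparable to one of the $m-1$ numbers $1/\gamma_2(\Phi_n),\dots,1/\gamma_m(\Phi_n)$.

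For analytic families the limit can be computed by linear algebra, at every order of perturbation theory, and frequencies converge without passing to subsequences.

\begin{proposition}\label{prop:analytic}
Let $(\Phi_{\varepsilon,\xi})_{\xi\in\sigma}$ be instruments on $B(\C^d)$ for small $\varepsilon\ge0$, real-analytic in $\varepsilon$ near $0$. Let $T=\varepsilon^{-\kappa}$ with $\kappa>0$. Then the limits
\[
R(z):=\lim_{\varepsilon\downarrow0}z\varepsilon^\kappa\,(z\varepsilon^\kappa+\id-\Phi_\varepsilon)^{-1},\qquad E:=\lim_{z\to\infty}R(z)
\]
exist. The algebra $\cA$ is the range of $E$ with the product $E(ab)$, and $L=\id-(R(1)|_\cA)^{-1}$.

For a fixed state $\omega$ and a fixed statistic $f$, the process $T^{-1}\sum_{j<tT}f_j$ converges in law to $\int_0^t\varphi(Y(s))\,ds$. Here $\sum_\nu\varphi(\nu)Z_\nu$ is the spectral decomposition of the central element $E(\Phi_0[f]\one)$, and $Y$ is the Davies process with data $(\cA,L,Z,\omega|_\cA)$.

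Finally, $L\ne0$ if and only if $\kappa$ is the order of vanishing at $\varepsilon=0$ of an eigenvalue of $\id-\Phi_\varepsilon$. These orders form a finite set of rational numbers.
\end{proposition}

\subsection{Classical and quantum laws of jumps}

\begin{theorem}[Classification]\label{thm:class}
The limit processes $Y$ produced by instruments on $B(\C^d)$ are exactly the Davies processes of dimension at most $d$.
\end{theorem}

For $d=2$ the algebra $\cA$ is $\C$, $\C^2$ or $M_2(\C)$, and only $\C^2$ has a non-trivial center. So the time-averaged signal of a repeatedly measured qubit is always either constant or a two-state Markov chain, whatever the instrument and the time scale. Here are two further cases in which the law is classical.

\begin{theorem}\label{thm:markov}
(a) If the algebras $\cM_n$ are commutative, $Y$ is a function of a finite Markov chain.

(b) Let $\cM_n=B(\C^d)$ and $\sigma_n=\sigma$. Suppose that $\Phi_{n,\xi}\to\Phi_{0,\xi}:=C_\xi^*(\cdot)C_\xi$, where the $C_\xi$ are diagonal in an orthonormal basis $(|x\rangle)$, and the distributions $p(\xi|x):=|\langle x|C_\xi|x\rangle|^2$ are mutually distinct. Then, on every time scale, $Y$ is a Markov chain with generator $L$. Its states correspond to disjoint sets of basis vectors.
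\end{theorem}

Part (b) extends the Markov limit of \cite{BCFFS} to all perturbations and all time scales. Our windows are of the same order as the ones used there. Indeed, suppose that the facts are the individual basis vectors. For $\Phi_0$, the maximum likelihood test of length $\tau$ has an error that is exponentially small in $\tau$. If $\tau_n\to\infty$ slowly enough, the same is true for $\Phi_n$, and \eqref{eq:q} then allows $r_n=O(\log T_n)$.

Non-degeneracy cannot be dropped in (b).

\begin{example}
Let $d=3$, $Z_1=|0\rangle\langle0|+|1\rangle\langle1|$, $Z_2=|2\rangle\langle2|$ and $\cA=M_2(\C)\oplus\C$. Let $L$ be the Lindblad generator with Hamiltonian $\sqrt2\,(|0\rangle\langle1|+|1\rangle\langle0|)$ and jump operators $2|2\rangle\langle1|$ and $|0\rangle\langle2|$. One may think of a quantum dot whose neutral state has two internal levels, only one of which can capture an electron. The probes see only the charge.

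Start in $|0\rangle$. Until the first jump the amplitudes obey $\dot c_0=-i\sqrt2c_1$ and $\dot c_1=-i\sqrt2c_0-2c_1$, so that $c_1(t)=-i\sqrt2e^{-t}\sin t$. The time of the first jump has the density
\[
4|c_1(t)|^2=8e^{-2t}\sin^2t ,
\]
which is familiar from resonance fluorescence \cite{CTD}. It vanishes at $t=\pi$.

For a function of a finite Markov chain, the density of the first jump time has the form $e^{-ct}\sum_k a_kt^k$ with $a_k\ge0$. Such a function is either zero or strictly positive for all $t>0$. By Theorems \ref{thm:class} and \ref{thm:markov}(a), the jumps above occur in a three-level quantum system, but in no sequence of classical systems satisfying Assumption \ref{ass}. Quantum coherence thus remains visible in the law of the facts after all microscopic detail has been averaged out.
\end{example}

\section{Appendix}\label{sec5}

\subsection{Proof of Proposition \ref{prop:red}}\label{app:red}

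We use the following theorem of Choi and Effros \cite[Theorem 3.1]{CE}. If $E$ is an idempotent ucp map on a unital $C^*$-algebra, then its range is a $C^*$-algebra for the product $E(ab)$, with the inherited unit, involution, norm and matrix order. We also use standard facts on completely positive maps, for which we refer to \cite{Pa}.

\subsubsection{The limiting resolvent}

Index the given subsequence by $\mathbb N$, and fix a free ultrafilter $\cU$ on $\mathbb N$. Let $\fM$ be the $C^*$-algebra of bounded sequences $X_n\in\cM_n$, modulo those with $\lim_\cU\|X_n\|=0$. A bounded sequence of linear maps $S_n$ on $\cM_n$ \emph{induces} a map $S$ on $\fM$, with $\|S\|=\lim_\cU\|S_n\|$. If the $S_n$ are ucp, so is $S$. The induced maps form an isometric copy of an ultraproduct of Banach algebras, and are therefore closed under norm limits. We use the same terminology for maps between $\fM$ and a fixed finite-dimensional space.

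Let $R(z)$ be induced by $R_n(z)$. These ucp maps commute, and they satisfy the resolvent identity
\begin{equation}\label{eq:res}
(w-z)R(w)R(z)=wR(z)-zR(w).
\end{equation}
Hence the range $\cA$ of $R(z)$ does not depend on $z$. Moreover,
\begin{equation}\label{eq:large}
\|R(w)R(z)-R(z)\|\le 2z/(w-z)\qquad\text{for } w>z .
\end{equation}

We claim that $\dim\cA\le m$. Otherwise $\cA$ contains linearly independent elements $X^0,\dots,X^m$. They have representatives $X_n^j=R_n(1)W_n^j$ with bounded $W_n^j$, so that $\|D_nX_n^j\|$ is bounded. Along $\cU$, the norms $\|\sum_jc_jX_n^j\|$ converge to $\|\sum_jc_jX^j\|>0$. The convergence is uniform on the unit sphere of $\C^{m+1}$, by equicontinuity. For all $n$ in some set of $\cU$, the $X_n^j$ therefore span a space of dimension $m+1$ on which $\|D_nX\|\le c\|X\|$, with $c$ independent of $n$. So $T_n\gamma_{m+1}(\Phi_n)\le c$ for infinitely many $n$, contrary to Assumption \ref{ass}.

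\subsubsection{The algebra and the generator}

By \eqref{eq:large}, $R(w)\to\id$ on the finite-dimensional space $\cA$ as $w\to\infty$. Fix $w_0$ such that $R(w_0)|_\cA$ is invertible. Using \eqref{eq:large} again,
\[
R(w)=(R(w_0)|_\cA)^{-1}R(w)R(w_0)\longrightarrow(R(w_0)|_\cA)^{-1}R(w_0)=:E\qquad\text{in norm.}
\]
So $E$ is an induced ucp idempotent with range $\cA$, and $R(z)E=R(z)$. By the Choi--Effros theorem, $\cA$ is a $C^*$-algebra. The inclusion $J:\cA\to\fM$ and the map $K:\fM\to\cA$ given by $E$ are ucp. They satisfy $KJ=\id$ and $JK=E$.

Set $L:=w_0\,\id-w_0(R(w_0)|_\cA)^{-1}$. Then \eqref{eq:res} gives $R(z)|_\cA=z(z-L)^{-1}$ for all $z>0$, and hence
\begin{equation}\label{eq:limres}
R(z)=J\,z(z-L)^{-1}K .
\end{equation}
The maps $e^{tL}=\lim_k(R(k/t)|_\cA)^k$ are ucp.

\subsubsection{Return to finite $n$}

A map from $M_k(\C)$ to a $C^*$-algebra is completely positive if and only if its Choi matrix is positive. Positive elements of $M_k(\fM)$ have positive representatives. Applying this to each summand of $\cA$, we find completely positive maps $J_n$ that induce $J$.

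Since $J$ is injective, the $J_n$ are uniformly bounded below for $n$ in some set of $\cU$. By the Hahn--Banach theorem they have uniformly bounded left inverses. These induce a map $K'$ with $K'J=\id$. Thus $K=K'E$ is induced as well.

To make its representatives completely positive, consider one component $K^i:\fM\to M_k(\C)$ of $K$. A map $\Psi$ into $M_k(\C)$ is completely positive if and only if the functional $[X_{ab}]\mapsto\sum_{a,b}\Psi(X_{ab})_{ab}$ is positive. The functional belonging to $K^i$ is positive, and it is induced by functionals $\lambda_n$ on $M_k(\cM_n)$, which we may take to be Hermitian. The negative part of $\lambda_n$ has norm $\sup\{-\lambda_n(X):0\le X\le\one\}$. This tends to $0$ along $\cU$, because a sequence of approximate maximizers defines a positive element of $M_k(\fM)$. Replacing $\lambda_n$ by its positive part, we obtain completely positive maps $K_n$ that induce $K$.

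Along $\cU$, both $J_n(\one)$ and $K_n(\one)$ tend to $\one$. Conjugating with their inverse square roots makes $J_n$ and $K_n$ unital on a set of $\cU$, without changing the induced maps. By $KJ=\id$ and \eqref{eq:limres}, conditions \eqref{R1} and \eqref{R3} hold along $\cU$. These are countably many conditions, so they hold along an ordinary subsequence.

It remains to arrange \eqref{R2}. For a fixed integer $z$, \eqref{R1} and \eqref{R3} give
\[
R_n(z)J_n=J_nz(z-L)^{-1}+o(1),\qquad
D_nR_n(z)J_n=z(R_n(z)-\id)J_n=J_n\,zL(z-L)^{-1}+o(1).
\]
As $z\to\infty$, $z(z-L)^{-1}\to\id$. Let $z_n\to\infty$ slowly enough, and set $J_n':=R_n(z_n)J_n$. These maps are ucp, and they satisfy $J_n'=J_n+o(1)$ and $D_nJ_n'=J_n'L+o(1)$. So $(\cA,L,J_n',K_n)$ is a reduction. \qed

\subsection{Proofs of results in Section \ref{sec4}}\label{app:4}

When $\cM_n=B(\C^d)$, we pass to a subsequence along which $J_n\to J$ and $K_n\to K$. These limits are ucp, and $KJ=\id$.

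\subsubsection{Proof of Theorem \ref{thm:scales}}

By \eqref{R1} and \eqref{R2}, the trial spaces $J_n(\ker L)$ and $J_n\cA$ show that $T_n\gamma_{m_0}\to0$ and that $T_n\gamma_{m_1}$ is bounded.

For the lower bounds, suppose that along a subsequence there are $k$-dimensional spaces $V_n$ on which $\|D_nX\|\le c_n\|X\|$. Averaging $\Phi_n^jX$ over $j<tT_n$ and using Lemma \ref{lem:dyn}(b), we find for unit vectors $X_n\in V_n$ and every $t>0$ that
\begin{equation}\label{eq:lower}
1\le\|A_tK_nX_n\|+tc_n+o(1).
\end{equation}
If $k>m_1$, we can choose $X_n\in\ker K_n$. As $t$ is arbitrary, $c_n\to\infty$. Hence $T_n\gamma_k\to\infty$.

The semigroup $e^{tL}$ is bounded, so $A_t$ converges, as $t\to\infty$, to a projection $A_\infty$ onto $\ker L$. If $k>m_0$, we can choose $X_n$ with $A_\infty K_nX_n=0$. Fix $t$ with $\|A_t-A_\infty\|\le1/2$. Then \eqref{eq:lower} gives $\liminf c_n\ge1/(2t)$, and hence $\liminf T_n\gamma_k>0$. \qed

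\subsubsection{Proof of Proposition \ref{prop:analytic}}

Consider a polynomial in $\varepsilon^\kappa$ whose coefficients are analytic functions of $\varepsilon$. It either vanishes for all small $\varepsilon>0$, or is asymptotic to $c\varepsilon^b$ with $c\ne0$. By Cramer's rule, the matrix elements of the resolvent \eqref{eq:R} are quotients of such functions. They are bounded, and therefore converge. So $R(z)$ exists.

Every sequence $\varepsilon_n\to0$ has a subsequence with a reduction. By \eqref{R3}, $R(z)=Jz(z-L)^{-1}K$ for integers $z$, and then for all $z>0$ by the resolvent identity. Hence $E=JK$. The map $J$ is a unital complete order isomorphism from $\cA$ onto the range of $E$, and thus an isomorphism of $C^*$-algebras. This identifies $\cA$, $L$ and $\alpha$ as stated, independently of the subsequence.

By Lemma \ref{lem:central}, the central element $\sum_\nu\varphi_n(\nu)Z_\nu$ from the proof of Theorem \ref{thm:main}(iii) converges to $K(\Phi_0[f]\one)$. By \eqref{eq:fdd}, the law of $\varphi(Y)$ depends only on $\cA$, $L$, $\alpha$ and this element. Theorem \ref{thm:main} therefore gives the same limit along all subsequences.

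The eigenvalues of the resolvent at $z=1$ are $(1+T(1-\lambda))^{-1}$, where $\lambda$ runs over the eigenvalues of $\Phi_\varepsilon$. They converge to the eigenvalues of $J(\id-L)^{-1}K$. So the spectrum of $L$ consists of the finite limits of $T(\lambda-1)$. Each $\lambda$ is given by a Puiseux series in $\varepsilon$ \cite[Chapter II]{Ka}. The limit is finite and non-zero exactly when $1-\lambda$ has order $\kappa$. Finally, a bounded semigroup whose generator has spectrum $\{0\}$ is constant. \qed

\subsubsection{Proof of Theorem \ref{thm:class}}

Let $\cA=\bigoplus_iM_{d_i}(\C)$ arise from instruments on $B(\C^d)$, and put $d':=\sum_id_i$. Choose minimal projections $p_1,\dots,p_{d'}\in\cA$ with sum $\one$, and states $\alpha_k$ with $\alpha_k(p_l)=\delta_{kl}$. The states $\alpha_k\circ K$ on $B(\C^d)$ are perfectly distinguished by the operators $Jp_l$. Their supports are thus mutually orthogonal, and $d'\le d$.

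Conversely, let data $(\cA,L,Z,\alpha)$ with $d'\le d$ be given. Write $\C^d=\C^{d'}\oplus\C^{d-d'}$. Set $Ja:=a\oplus\alpha(a)\one$, and let $K$ be the compression to the diagonal blocks of $\cA$. These maps are ucp, and $KJ=\id$. Choose mutually distinct distributions $p(\cdot|\nu)$ on $\sigma=\{0,1\}$, and define
\[
\Phi_{n,\xi}:=J\,e^{L/T_n}\Big(\sum_\nu p(\xi|\nu)Z_\nu\Big)K .
\]
Then $\Phi_n=Je^{L/T_n}K$. With $L_n:=T_n(e^{L/T_n}-\id)\to L$ we have
\[
D_nJ=JL_n,\qquad R_n(z)=Jz(z-L_n)^{-1}K+\frac z{z+T_n}(\id-JK).
\]
So $(\cA,L,J,K)$ is a reduction.

Let $i$ be a summand contained in $Z_\nu$, and start in the state $\tr_i\circ K$. Replacing the factors $e^{L/T_n}$ by $\id$ one at a time shows that the law of the first $\ell$ outcomes is within $O(\ell/T_n)$ of $p(\cdot|\nu)^{\otimes\ell}$ in total variation. Hence the facts of Proposition \ref{prop:facts} are the prescribed projections $Z_\nu$. With the initial state $\alpha\circ K$, the limit is the prescribed process $Y$. The frequency of an outcome $\xi$ converges to $\int_0^tp(\xi|Y(s))\,ds$. \qed

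\subsubsection{Proof of Theorem \ref{thm:markov}}

(a) Let $\vartheta$ be the transposition on $\cA$. A positive map defined on a commutative $C^*$-algebra is completely positive. Hence $\vartheta K_n$ is completely positive, and so is $\vartheta=\lim\vartheta K_nJ_n$. This forces all summands of $\cA$ to be one-dimensional.

(b) From \eqref{R2} we get $\Phi_0J=J$. Since $\|R_n(1)(\Phi_n-\id)\|\le2/T_n$, \eqref{R3} gives $K\Phi_0=K$. The map $\Phi_0$ multiplies the $(x,y)$ matrix element by a number of modulus at most $\sum_\xi\sqrt{p(\xi|x)p(\xi|y)}$, which is less than $1$ for $x\ne y$. So its fixed points and its invariant density matrices are diagonal. In particular $J$ takes values in a commutative algebra, and the argument of (a) shows that $\cA$ is commutative.

The state $\tr_i\circ K$ is invariant, and is thus given by a probability distribution $\pi_i$ on the basis vectors. Since $\pi_i(JP_j)=\delta_{ij}$, the $\pi_i$ have disjoint supports. In the state $\tr_i\circ K_n$, the probabilities of finite words converge to those of the mixture $\sum_x\pi_i(x)\,p(\cdot|x)^{\otimes\mathbb N}$. By the law of large numbers, these mixtures are different for different $i$. So any two summands are distinguished by a statistic of fixed length, and each $P_i$ is a fact by itself. By \eqref{eq:fdd}, $Y$ is the Markov chain generated by $L$. \qed

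\footnotesize
\begin{thebibliography}{99}

\bibitem{BCFFS} M.~Ballesteros, N.~Crawford, M.~Fraas, J.~Fr\"ohlich and B.~Schubnel. Perturbation theory for weak measurements in quantum mechanics, systems with finite-dimensional state space. \emph{Ann. Henri Poincar\'e} 20, 2019. arXiv:1709.03149.

\bibitem{BFFS} M.~Ballesteros, M.~Fraas, J.~Fr\"ohlich and B.~Schubnel. Indirect retrieval of information and the emergence of facts in quantum mechanics. arXiv:1506.01213, 2015. Published as: Indirect acquisition of information in quantum mechanics. \emph{J. Stat. Phys.} 162:924--958, 2016. We use the numbering of the preprint.

\bibitem{BB} M.~Bauer and D.~Bernard. Convergence of repeated quantum nondemolition measurements and wave-function collapse. \emph{Phys. Rev. A} 84:044103, 2011.

\bibitem{BBT} M.~Bauer, D.~Bernard and A.~Tilloy. Computing the rates of measurement-induced quantum jumps. \emph{J. Phys. A} 48:25FT02, 2015.

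\bibitem{BBCCNP} T.~Benoist, C.~Bernardin, R.~Chetrite, R.~Chhaibi, J.~Najnudel and C.~Pellegrini. Emergence of jumps in quantum trajectories via homogenization. \emph{Comm. Math. Phys.} 387, 2021. arXiv:2103.01916.

\bibitem{BGP} T.~Benoist, L.~Greggio and C.~Pellegrini. Exponentially fast selection of sectors for quantum trajectories beyond non-demolition measurements. arXiv:2407.18864, 2024.

\bibitem{BL} V.~Betz and S.~Le~Roux. Multi-scale metastable dynamics and the asymptotic stationary distribution of perturbed Markov chains. arXiv:1412.6979, 2014.

\bibitem{BMJ} C.~A.~Brown, K.~Macieszczak and R.~L.~Jack. Unravelling metastable Markovian open quantum systems. arXiv:2308.14107, 2023.

\bibitem{CE} M.-D.~Choi and E.~G.~Effros. Injectivity and operator spaces. \emph{J. Funct. Anal.} 24:156--209, 1977.

\bibitem{CTD} C.~Cohen-Tannoudji and J.~Dalibard. Single-atom laser spectroscopy. Looking for dark periods in fluorescence light. \emph{Europhys. Lett.} 1:441--448, 1986.

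\bibitem{Da} E.~B.~Davies. Quantum stochastic processes. \emph{Comm. Math. Phys.} 15:277--304, 1969.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov processes: characterization and convergence}. Wiley, 1986.

\bibitem{Gr} U.~Groh. Uniform ergodic theorems for identity preserving Schwarz maps on $W^*$-algebras. \emph{J. Operator Theory} 11:395--404, 1984.

\bibitem{Ka} T.~Kato. \emph{Perturbation theory for linear operators}. Springer, 1966.

\bibitem{Ki} A.~Kitaev. Almost-idempotent quantum channels and approximate $C^*$-algebras. arXiv:2405.02434, 2024.

\bibitem{LMS} C.~Landim, D.~Marcondes and I.~Seo. A resolvent approach to metastability. arXiv:2102.00998, 2021.

\bibitem{LX} C.~Landim and T.~Xu. Metastability of finite state Markov chains: a recursive procedure to identify slow variables for model reduction. arXiv:1512.06597, 2015.

\bibitem{LLR} H.-E.~Li, L.~Lin and M.~Ragone. Quantum Markov state models for metastable dynamics. arXiv:2609.40214, 2026.

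\bibitem{MK} H.~Maassen and B.~K\"ummerer. Purification of quantum trajectories. \emph{IMS Lecture Notes Monogr. Ser.} 48:252--261, 2006.

\bibitem{MGLG} K.~Macieszczak, M.~Gu\c{t}\u{a}, I.~Lesanovsky and J.~P.~Garrahan. Towards a theory of metastability in open quantum dynamics. \emph{Phys. Rev. Lett.} 116:240404, 2016.

\bibitem{MRLG} K.~Macieszczak, D.~C.~Rose, I.~Lesanovsky and J.~P.~Garrahan. Theory of classical metastability in open quantum systems. arXiv:2006.01227, 2020.

\bibitem{Pa} V.~Paulsen. \emph{Completely bounded maps and operator algebras}. Cambridge Univ. Press, 2002.

\bibitem{PGT} M.~Peruzzo, M.~Gu\c{t}\u{a} and F.~Ticozzi. Stochastic complementation of quantum channels: stationary states and metastability. arXiv:2611.41177, 2026.

\bibitem{We} R.~F.~Werner. Quantum information theory -- an invitation. In \emph{Quantum information}, Springer Tracts in Modern Physics 173, 2001.

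\end{thebibliography}

\end{document}
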